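# A Backtracking Approach to Efficient Enumeration on Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the enumeration of the satisfying assignments of a structured d-DNNF circuit $C$. Amarilli, Bourhis, Jachiet and Mengel solved this problem with linear preprocessing, delay linear in the Hamming weight of each assignment, and memory $O(w\log|C|)$, where $w$ is the largest such weight. We give a short and self-contained proof of their theorem. It builds no index for paths of OR-gates: after one bottom-up pass, it runs plain backtracking and sends the output through a small buffer.

The same argument sharpens the memory bound to $O(w+\log N)$, where $N$ is the number of satisfying assignments. It also gives constant delay for assignments of bounded weight.

## 1 Introduction

Many problems have too many solutions for us to compute them all before reporting the first one. An *enumeration algorithm* therefore reads its input in a *preprocessing phase*, and then reports the solutions one at a time. It is judged by its preprocessing time, by the *delay* between solutions, and by its working memory.

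We consider solutions given as the satisfying assignments of a *structured d-DNNF* [6, 11], a kind of Boolean circuit used in knowledge compilation. Amarilli, Bourhis, Jachiet and Mengel [1] proved that these can be enumerated with linear preprocessing, delay linear in the size of each assignment, and little memory. Their method also recovers enumeration results for MSO queries on trees [4] and for factorized databases [10].

The main obstacle is that a small assignment may lie at the end of a long path of OR-gates. The delay of plain backtracking thus depends on the depth of the circuit (see [2]). The proofs that we know overcome this with a data structure. In [1], the circuit is extended with range gates, purged of the empty assignment, and put in a normal form. Its OR-components then receive a reachability index, which is used to enumerate compressed traces, and a second enumeration algorithm expands each trace.

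The simplest alternative that we know is the *enumerable compact sets* of Muñoz and Riveros [8], also presented in [3]. They rebuild every union so that a non-union node stays within constant distance, and they treat the empty output separately. To reach the theorem of [1] from there, one must still handle the variables that the circuit leaves untested, and bound the working memory.

This paper shows that no such data structure is needed. Once constants have been propagated, every OR-gate on a long path has a second input, which will later yield a solution of its own. As a result, backtracking produces any $t$ consecutive output symbols in time $O(t+D)$, where $D$ bounds its recursion depth. If it always explores first the input that needs less depth, then $D\le 1+2w+\log N$. This is small enough that we can compute $D$ symbols during the preprocessing and stay that far ahead throughout the enumeration. The paths of OR-gates are left in place, the empty assignment is not removed, and untested variables need no enumeration procedure of their own. Figure 1 gives an outline.

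```
 structured   Prop. 3.3     set      Section 4    stream of   Prop. 5.1   satisfying
   d-DNNF    ---------->  circuit  ------------>   symbols   ---------->  assignments
              one pass              backtracking               buffer
```
*Figure 1. Outline of the proof of Theorem 2.1.*

Several ingredients are borrowed. Reading a circuit as unions and products of sets, and describing untested variables by intervals, come from [1] (see also [13]). So does the use of Strassen's homogenization [14] to bound the weight. Shifted copies of gates were used for compressed documents in [9]; here they replace range gates. Our rank is a variant of the register count of Ershov [7] and of Sethi and Ullman [12], and [1] also visits the lighter child first inside its index. Buffering is a standard way to regularize delay, studied for backtracking by Uno [15] and by Capelli and Strozecki [5]. Our contribution is the analysis in Section 4, which shows that a buffer within the memory bound can replace the normal form and the index. No result of these papers is used without proof.

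Section 2 states the results. Section 3 translates the input to a set circuit, Section 4 analyzes backtracking on it, and Section 5 adds the buffer and finishes the proofs. We conclude in Section 6.

## 2 Preliminaries and Problem Statement

**Circuits.** We use the definitions of [1]. A *circuit* $C$ is a directed acyclic graph of *gates* and *wires*, with an output gate $g_0$. Each gate is a variable, a NOT-gate whose input is a variable, or an AND-gate or OR-gate of any fan-in. With no inputs, an AND-gate is true and an OR-gate is false. The size $|C|$ counts gates and wires, and we assume $|C|\ge2$.

An *assignment* is a set $X$ of variables, and its *Hamming weight* is $|X|$. It *satisfies* a gate if the gate is true when exactly the variables of $X$ are true. It satisfies $C$ if it satisfies $g_0$. The circuit is *deterministic* if no assignment satisfies two inputs of the same OR-gate.

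A *v-tree* of $C$ is a rooted ordered tree $T$ whose leaves are the variables, such that some map $\lambda$ from gates to vertices of $T$ has the following properties:

1. it fixes every variable;
2. if $g$ is an input of $g'$, then $\lambda(g)$ is in the subtree rooted at $\lambda(g')$;
3. if $g_1,\dots,g_m$ are the inputs of an AND-gate, in order, then the subtrees rooted at $\lambda(g_1),\dots,\lambda(g_m)$ are disjoint and occur from left to right.

A *structured d-DNNF* is a deterministic circuit given with a v-tree. The map $\lambda$ need not be given.

We number the variables $1,\dots,n$ from left to right in $T$, in time $O(|T|)$. For a gate $g$, let $I(g)$ be the smallest interval, possibly empty, containing every variable that has a path to $g$. By properties 1 and 2, this interval consists of leaves below $\lambda(g)$. Property 3 then gives the only consequence of structuredness that we need:

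> $(\ast)$ For an AND-gate with inputs $g_1,\dots,g_m$, the nonempty intervals among $I(g_1),\dots,I(g_m)$ are disjoint and occur from left to right.

**Enumeration.** As in [1], we use the RAM model with uniform cost. The preprocessing phase either reports that there is no solution, or produces a read-only structure and an initial state. The enumeration phase then outputs each solution exactly once, and indicates when it has output the last one. It has *linear delay* if it produces each solution $X$ in time $O(1+|X|)$. Its *memory usage* counts all cells outside the read-only structure, including those of the initial state. Logarithms are in base 2.

**Main results.** The following implies Theorem 2.1 of [1].

**Theorem 2.1.** *The satisfying assignments of a structured d-DNNF $C$ with v-tree $T$ can be enumerated with preprocessing time $O(|C|+|T|)$, linear delay, and memory usage $O(1+w+\log N)$. Here $N$ is the number of satisfying assignments and $w$ is their largest Hamming weight. In particular, the memory usage is $O(1+w\log|C|)$.*

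We also obtain Theorem 2.2 of [1].

**Theorem 2.2.** *For every $k\ge1$, the satisfying assignments of Hamming weight at most $k$ of a structured d-DNNF $C$ with v-tree $T$ can be enumerated with preprocessing time $O(|T|+k^2|C|)$, delay $O(k)$, and memory usage $O(k\log|C|)$.*

## 3 Reducing to Set Circuits

We first express the satisfying assignments using disjoint unions and products. A *family* is a finite set of finite sets of integers, called its *members*. For families $F$ and $G$, we write:

- $F\uplus G$ for their union, defined when $F\cap G=\emptyset$;
- $F\otimes G$ for $\{X\cup Y\mid X\in F,\ Y\in G\}$, defined when no member of $F$ meets a member of $G$.

A member of $F\otimes G$ determines its two parts $X$ and $Y$. Hence $|F\otimes G|=|F|\,|G|$, and $\otimes$ distributes over $\uplus$.

**Set circuits.** We let a wire translate the family that it carries. This will allow all intervals of the same length to share one gate.

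**Definition 3.1.** A *set circuit* is a sequence of gates, each of which *captures* a family. A *node* is a pair $v=(g,s)$ of a gate and an integer *shift*. It captures the family $S(v)$ obtained from that of $g$ by adding $s$ to every element of every member.

The first three gates are *leaves*, and capture $\emptyset$, $\{\emptyset\}$ and $\{\{0\}\}$. Every later gate is a *union* or a *product*, and has two inputs $a,b$ that are nodes of earlier gates. It captures $S(a)\uplus S(b)$ or $S(a)\otimes S(b)$, respectively, which must be defined.

We write $\bot$ and $\top$ for any node of the first and second leaf. We write $\langle x\rangle$ for the node of the third leaf with shift $x$, which captures $\{\{x\}\}$.

A node $(g,s)$ has the same type as $g$, and its inputs are those of $g$ with $s$ added to their shifts. They can be computed in constant time. As translation commutes with $\uplus$ and $\otimes$, we can treat nodes like the gates of an ordinary circuit.

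**Definition 3.2.** The *rank* $d$ of a gate, and of all its nodes, is $1$ for a leaf. For a gate with inputs $a,b$, it is

$$1+d(a)+d(b)\quad\text{for a product},\qquad \max\bigl(1+d(a),\,d(b)\bigr)\quad\text{for a union}.$$

A set circuit is *reduced* if $\bot$ is not an input of any gate, $\top$ is not an input of any product, and the inputs $a,b$ of every union satisfy $d(a)\le d(b)$.

All our set circuits are reduced by construction. To build a node for $a\uplus b$ or $a\otimes b$, we first try the rules

$$a\uplus\bot=a,\qquad a\otimes\bot=\bot,\qquad a\otimes\top=a$$

and their mirror images. If none applies, we append a gate, order its inputs by rank, and store its rank. This takes constant time. In a reduced set circuit, every node other than $\bot$ captures a nonempty family.

**Proposition 3.3.** *Given a structured d-DNNF $C$ with v-tree $T$, we can build in time $O(|C|+|T|)$ a reduced set circuit of size $O(|C|)$, with a node $r$ that captures the satisfying assignments of $C$.*

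*Proof.* Build $p_0=\top$ and $p_\ell=p_{\ell-1}\otimes(\top\uplus\langle\ell\rangle)$ for $1\le\ell\le n$. The node $p_\ell$ captures all subsets of $[1,\ell]$, so by shifting it we capture all subsets of any interval of length $\ell$. Thus, if a set $K$ of variables is given as a disjoint union of $t$ intervals, we can build in time $O(1+t)$ a node $P(K)$ that captures all subsets of $K$.

We now visit the gates $g$ of $C$ bottom-up. We compute the endpoints of $I(g)$, and a node $u_g$ capturing the subsets of $I(g)$ that satisfy $g$. Below, $g_1,\dots,g_m$ are the inputs of $g$, an empty product is $\top$, and an empty union is $\bot$.

- For a variable $x$, take $u_g=\langle x\rangle$. For a NOT-gate, take $u_g=\top$.
- For an AND-gate, take
$$u_g=u_{g_1}\otimes\dots\otimes u_{g_m}\otimes P\Bigl(I(g)\setminus\bigcup_i I(g_i)\Bigr).$$
- For an OR-gate, take
$$u_g=\biguplus_i\Bigl(u_{g_i}\otimes P\bigl(I(g)\setminus I(g_i)\bigr)\Bigr).$$

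These formulas are correct because the value of $g_i$ depends only on the variables in $I(g_i)$. The product for an AND-gate is defined by $(\ast)$. For an OR-gate, the $i$-th term captures the subsets of $I(g)$ that satisfy $g_i$, so the terms are disjoint by determinism. Finally, take $r=u_{g_0}\otimes P([1,n]\setminus I(g_0))$.

For an AND-gate, $(\ast)$ lets us write the argument of $P$ as at most $m+1$ intervals in one scan of the inputs. Every other argument of $P$ consists of at most two intervals. Each gate therefore costs time $O(1+m)$. ∎

**Homogenization.** The next step is needed only for Theorem 2.2.

**Proposition 3.4.** *Given $k\ge1$ and a node $r$ of a set circuit of size $M$, we can build in time $O(k^2M)$ a reduced set circuit with a node that captures $\{X\in S(r)\mid |X|\le k\}$.*

*Proof.* For each gate $g$ in order, and each $0\le i\le k$, we build a node $g^i$ capturing its members of size $i$. For a node $a=(g,s)$, let $a^i$ be $g^i$ with $s$ added to its shift. If $g$ is a leaf, then $g^i$ is $(g,0)$ or $\bot$. If $g$ has inputs $a,b$, take $g^i=a^i\uplus b^i$ for a union, and $g^i=\biguplus_{j=0}^{i}(a^j\otimes b^{i-j})$ for a product. The required node is $\biguplus_{i=0}^k r^i$. ∎

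## 4 Enumerating by Backtracking

Fix a node $r\ne\bot$ of a reduced set circuit, and let $D=d(r)$. This section shows that backtracking from $r$ uses little memory and is never far behind schedule.

**The procedure.** The arguments are a current node $v$, a list $L$ of nodes that remain to be expanded, and a list $A$ of elements already chosen. We write $b\cdot L$ for the list with head $b$ and tail $L$. The initial call has $v=r$ and both lists empty.

```
Enum(v, L, A):
1   while v is a union with inputs a, b:
2       Enum(a, L, A);  v := b
3   if v is a product with inputs a, b:
4       Enum(a, b·L, A);  return
5   if v = ⟨x⟩:  A := x·A
6   if L = h·L':  Enum(h, L', A)
7   else:  write the elements of A, then write #
```

The lists are linked lists, passed by pointer, whose cells are never modified. A call creates at most one cell, on line 4 or 5, and keeps it among its local variables. Each open call thus occupies constant memory.

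**Lemma 4.1.** *The initial call writes each member of $S(r)$ exactly once, followed by* #. *At most $D$ calls are open at any time, and every member has at most $D$ elements.*

*Proof.* For $L=(h_1,\dots,h_t)$, put

$$F(v,L,A)=\{A\}\otimes S(v)\otimes S(h_1)\otimes\dots\otimes S(h_t),\qquad d(v,L)=d(v)+\sum_i d(h_i).$$

Suppose that this product is defined and that none of these nodes is $\bot$. We claim that the execution from line 1 writes each member of $F(v,L,A)$ once, with at most $d(v,L)$ open calls, counting the current one. We use induction on the total size of the trees obtained by unfolding $v,h_1,\dots,h_t$.

If $v$ is a union, then $F(v,L,A)=F(a,L,A)\uplus F(b,L,A)$, and both $1+d(a,L)$ and $d(b,L)$ are at most $d(v,L)$. A call on line 4 or 6 keeps $F$ unchanged and decreases $d(v,L)$ by one. On line 7, the family is $\{A\}$ and $d(v,L)=1$. This proves the claim.

Finally, each element of $A$ is stored by a different open call, so $|A|\le D$. ∎

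**Bounding the depth.** For a node $v\neq\bot$, let $N(v)=|S(v)|$, and let $w(v)$ be the largest size of a member of $S(v)$.

**Lemma 4.2.** *Every node $v$ other than $\bot$ and $\top$ satisfies $d(v)\le 2w(v)-1+\log N(v)$.*

*Proof.* We use induction. Both sides are $1$ for $\langle x\rangle$. For a product, neither input is $\bot$ or $\top$. As $w$ and $\log N$ are additive, it suffices to add the inequalities for the two inputs.

Let $v$ be a union with inputs $a,b$, and put $K=2w(v)-1$. As $S(v)$ has two distinct members, we have $K\ge1$. Each input $h$ therefore satisfies $d(h)\le K+\log N(h)$, by induction or because $d(\top)=1$. In particular, $d(b)\le K+\log N(v)$. Now choose an input $h$ with $N(h)\le N(v)/2$. As $a$ is the input of least rank,

$$1+d(a)\le 1+d(h)\le 1+K+\log N(h)\le K+\log N(v).\qquad∎$$

**Example 4.3.** Consider a union of $\langle1\rangle,\dots,\langle n\rangle$ with $n\ge2$. If it is arranged as a chain, then its rank is $2$. If it is arranged as a complete binary tree, then its rank is $1+\log n$, and Enum needs $\Theta(\log n)$ time to reach the first singleton. So Enum alone does not have linear delay.

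**Bounding the time.** A *symbol* is an element written on line 7 or the separator #. We cut the execution after each # into *rounds*, so that each round writes one member of $S(r)$.

**Lemma 4.4.** *Consecutive rounds that write $t$ symbols in total take time $O(t+D)$.*

*Proof.* A *step* is the processing of one value of $v$. It is a *union step* (line 2), a *product step* (line 4), or a *leaf step* (lines 5–7). Every step either opens one call or writes a member. In any part of the execution, the number of returns exceeds the number of calls opened by at most $D$. It thus suffices to show that there are $O(t+D)$ steps.

We first count the union steps. Every round of the execution but the first begins with returns, which stop as soon as a call made on line 2 is closed. The round then performs steps, with no further return, until it writes. Thus each round closes at most one call made on line 2, whereas each union step opens one. At most $D$ calls are open at any time, so $q$ consecutive rounds contain at most $q+D$ union steps.

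Now consider one round, which has $u$ union steps and writes $X$.

- It has at most $|X|$ leaf steps on nodes $\langle x\rangle$, as each contributes a different element to $X$.
- It has at most $u+1$ leaf steps on $\top$. Indeed, $\top$ is not an input of a product, so it is never passed as $v$ on line 4 or 6. Such a step must be the first of the round or directly follow a union step.
- It has no more product steps than leaf steps. Indeed, a product step lengthens $L$ by one, a leaf step shortens it by at most one, a union step preserves it, and $L$ ends up empty.

The round therefore has at most $u+2(|X|+u+1)=2(|X|+1)+3u$ steps. Summing over $q\le t$ rounds gives at most $2t+3(q+D)\le 5t+3D$ steps. ∎

## 5 Buffering the Output

It remains to hide the additive term $D$ in Lemma 4.4. We do so by keeping Enum one block of $D$ symbols ahead of the output.

**Proposition 5.1.** *Given a node $r\ne\bot$ of rank $D$ in a reduced set circuit, we can enumerate $S(r)$ with preprocessing time $O(D)$, linear delay, and memory usage $O(D)$.*

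*Proof.* Cut the sequence written by Enum into *blocks* of $D$ symbols, the last of which may be shorter. By Lemma 4.1, a round writes at most $D+1$ symbols, so the rounds that contribute to one block write at most $3D$ symbols in total. After the last round, only at most $D$ returns remain. By Lemma 4.4, there is thus an absolute constant $c$ with the following property: from its start, or from the end of any block, Enum writes $D$ more symbols or halts within $cD$ instructions.

We use two arrays of $D$ cells. The preprocessing runs Enum until it has filled the first array or halted, and then suspends it.

The enumeration phase outputs the contents of one array, symbol by symbol. After each symbol, it resumes Enum for $c$ instructions and lets it write to the other array, stopping early if that array is full or if Enum has halted. By the time a full block has been output, the other array holds the next block, or Enum has halted and there is no next block. We then exchange the roles of the arrays.

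Each symbol is output in constant time, so a member $X$ takes time $O(1+|X|)$. After each #, we also know whether any symbol remains. The state consists of the two arrays and at most $D$ open calls, so it has size $O(D)$. ∎

**Putting things together.** We can now prove the main results.

*Proof of Theorem 2.1.* Build $r$ by Proposition 3.3. If $r=\bot$, report that there is no satisfying assignment. Otherwise, apply Proposition 5.1. By Lemma 4.2, or trivially if $r=\top$, we have

$$D\le 1+2w+\log N.$$

This gives the memory bound. As $w\le n$ and $N\le2^n$, we have $D\le1+3n=O(|C|)$, so the preprocessing is linear. Last, there are at most $(n+1)^w$ assignments of weight at most $w$. Hence $\log N\le w\log(n+1)$, and $D=O(1+w\log|C|)$. ∎

*Proof of Theorem 2.2.* Proceed in the same way, applying Proposition 3.4 after Proposition 3.3. This adds $O(k^2|C|)$ to the preprocessing time, and the bounds above now hold with $w\le k$. ∎

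The number $N$ appears only in the analysis. The algorithm compares ranks and never counts assignments.

## 6 Conclusion

We have shown that backtracking with a buffer achieves the preprocessing, delay and memory bounds of [1]. The proof rests on two facts: the recursion depth is $O(1+w+\log N)$, and the same quantity bounds how late the output can be. The v-tree is used only in Proposition 3.3. The rest of the argument therefore also applies to circuits given directly as disjoint unions and products, such as those that [1] builds for MSO queries.

Unlike the structures of [3, 8], our method needs time $O(D)$ to fill its buffer whenever enumeration starts from a new node. This is harmless for Theorem 2.1, but it would matter in a streaming setting. Our argument also does not answer the question, raised in [1], of whether memory $O(1+w)$ suffices for all structured d-DNNFs.
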